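\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\hD}{\widehat D}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Fillings of five-manifolds with pages of type $A$]{On the symplectic fillings of contact five-manifolds with pages of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a contact five-manifold supported by an open book whose page is a Milnor fibre of type $A$ has finitely many symplectically aspherical fillings up to diffeomorphism, each determined by its second Betti number. From this we obtain, for every $k$, contact five-manifolds with exactly $k$ Stein fillings and no further Liouville fillings. We also prove that the Milnor fibre is, up to diffeomorphism, the only aspherical filling of the link of an isolated threefold singularity of type $cA$, and in particular of a simple threefold singularity.
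\end{abstract}

\maketitle

\section{Introduction}

The Milnor fibre of the surface singularity $A_{m-1}$, $m\ge2$, is the Liouville manifold
$$P=\{xy=p(z)\}\subset\C^3,$$
where $p$ is a monic polynomial of degree $m$ with simple roots. It contains a chain of $m-1$ Lagrangian spheres. Their Dehn twists define a homomorphism from the braid group $B_m$ to the compactly supported symplectic mapping class group of $P$ \cite{KS}, which is an isomorphism \cite{Evans,Wu}. For $\beta\in B_m$, let $Y_\beta$ be the contact five-manifold supported by the open book with page $P$ and monodromy $\beta$. Each factorisation of $\beta$ into conjugates of the standard generators gives a Lefschetz fibration, and hence a Stein filling of $Y_\beta$.

In this article fillings are strong and connected, and they are called \emph{aspherical} if the symplectic form vanishes on $\pi_2$. Liouville and Stein fillings are aspherical. Let $W(b,c,g)$ be the boundary connected sum of $b$ copies of $S^2\times D^4$, $c$ copies of $S^3\times D^3$, and $g$ copies of $S^3\times S^3$ with an open ball removed.

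\begin{thm}\label{main}
Let $\beta\in B_m$ have exponent sum $e$, and let $r$ be the number of components of its closure. Every aspherical filling of $Y_\beta$ is a Liouville filling and is diffeomorphic to $W(b,r-1-b,g)$, where
$$0\le b\le r-1\qquad\text{and}\qquad 2g=e-m-r+2+2b.$$
In particular $Y_\beta$ has at most $r$ aspherical fillings up to diffeomorphism.
\end{thm}

For contact three-manifolds there are many finite lists of fillings, beginning with those of McDuff \cite{McD90} and Lisca \cite{Lisca} for lens spaces. In higher dimensions, the classification results in the literature that we know of are uniqueness theorems. They include the Eliashberg--Floer--McDuff theorem for the sphere \cite{McD91}, its extension to simply connected subcritically fillable manifolds \cite{BGZ}, and results for the unit cotangent bundles of tori \cite{BGM,GKZ}, of odd-dimensional spheres \cite{KO} and of real projective spaces \cite{Zhou26}. At the other extreme, Oba \cite{Oba} used pages of type $A$ to produce contact manifolds of dimension $4n-1$ with infinitely many Stein fillings, and Zhou \cite{Zhou23} found examples with infinitely many fillings in every odd dimension greater than one. This leaves the question of which finite numbers of fillings occur. In dimension five they all do.

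\begin{thm}\label{exactly}
For every $k\ge1$ there are infinitely many contact structures on $\#^{k-1}(S^2\times S^3)$ which have exactly $k$ aspherical fillings up to diffeomorphism. Each of the $k$ diffeomorphism types is realised by a Stein filling.
\end{thm}

Here is an outline of the proof of Theorem~\ref{main}. We compactify $P$ to a conic bundle $S$ by adding two sections and a fibre. A filling $W$ then embeds in a symplectic manifold $M$ whose end is fibred by copies of $S$. The conics sweep out $M$ with degree one. Since $W$ is aspherical, a conic can only break into two halves, one meeting each section.

The halves meeting the first section define an operator $T$ on the cohomology of $M$. Associativity of the quantum product for the class of the conic shows that $T$ is invertible on the part of the cohomology which comes from $W$. Associativity for the classes of sections of $S$ shows that all its eigenvalues there are $-1$. Traces of $T$ therefore compute Betti numbers. The trace in degree two can be read off from $S$, and it shows that $H_2(W)$ comes from the boundary. The alternating trace, which is $-\chi(W)$, is the sum of a boundary term and a count of halves with a double point. A moduli space of tori shows that this count is zero.

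The same argument applies to isolated singularities of type $cA$, that is, to the germs $\{xy=F(z,w)\}\subset\C^4$ with $F$ a reduced singular plane curve germ.

\begin{thm}\label{cA}
Every aspherical filling of the link of an isolated threefold singularity of type $cA$ is diffeomorphic to the Milnor fibre.
\end{thm}

This covers the simple threefold singularities $A_k$, $D_k$, $E_6$, $E_7$ and $E_8$, so it extends the smooth part of the theorem of Ohta and Ono \cite{OO} on simple surface singularities to the next dimension. The case of $A_1$ is due to Kwon and Oba and to Bimmermann, Stratmann and Zehmisch; see \cite{KO}. As an application we answer a question of Kwon and van Koert on exact cobordisms between Brieskorn manifolds (Corollary~\ref{cobordism}).

\section{The capped filling}

\subsection{The cap}

Let $S$ be the closure of $P$ in the bundle $\PP(\cO\oplus\cO\oplus\cO(m))$ over the $z$-sphere, with fibre coordinates $[1:x:y]$. The function
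$$\varrho=\log(1+|z|^2)+\log\bigl((1+|z|^2)^m(1+|x|^2)+|y|^2\bigr)$$
is a potential for a K\"ahler form on this bundle. The coordinates $(x,z)$ identify $S$ with the blow-up of $\PP^1\times\PP^1$ at the $m$ points where $x=p(z)=0$. The complement of $P$ is $D=D_0\cup D_1\cup D_2$, where $D_0=\{z=\infty\}$, $D_1$ is the proper transform of $\{x=0\}$, and $D_2=\{x=\infty\}$. We write $f=[D_0]$ for the class of the conics and $A_1,\dots,A_m$ for the exceptional classes. Then
$$[D_1]=[D_2]-\sum A_i,\qquad c_1(S)=[D_1]+[D_2]+2f,$$
and the Lagrangian spheres of the chain have classes $A_i-A_{i+1}$.

Let $Y$ be a closed simply connected contact five-manifold, and let $\Delta\subset\C$ be an open disc centred at the origin. By a \emph{cap} for $Y$ we mean a noncompact symplectic manifold $X$ with concave boundary $Y$ and with the following properties.
\begin{enumerate}
\item[(C1)] There are a closed subset $X_\infty$ with relatively compact complement and a proper submersion $\pi\colon X_\infty\to\{w\in\Delta:|w|\ge\rho\}$ with symplectic fibres. One of the fibres is $S$ with a K\"ahler form.
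\item[(C2)] The product $\hD=D\times\Delta$ is properly embedded in the interior of $X$ as a union of three transverse symplectic hypersurfaces $\hD_i=D_i\times\Delta$. The map $\pi$ restricts to the projection to $\Delta$, and $\hD_i\cap S=D_i$.
\item[(C3)] Some compatible almost complex structure makes $\pi$ and the $\hD_i$ holomorphic.
\item[(C4)] The inclusion $Y\to X\setminus\hD$ is a homotopy equivalence.
\end{enumerate}

The construction in the next lemma is the capping of the binding from \cite{El,DGZ}.

\begin{lemma}\label{cap}
The manifold $Y_\beta$ is simply connected, satisfies $H_2(Y_\beta)\cong\Z^{r-1}$, and has a cap.
\end{lemma}

\begin{proof}
Take as page a sublevel set $P_0\subset P$ of $\varrho$ containing all critical points, with its Liouville form $\lambda$. Extend the monodromy $\phi$ to $S$ by the identity. The page is simply connected, so $Y_\beta$ is too, and $H_2(Y_\beta)$ is the cokernel of the variation $H_2(P_0,\partial P_0)\to H_2(P_0)$. The group $H_2(S)$ maps onto $H_2(P_0,\partial P_0)$, and the variation is induced by $\phi_*-1$. Now $H_2(P_0)$ is spanned by the differences $A_i-A_j$, while $\phi_*$ fixes $f$ and $[D_2]$ and permutes the $A_i$ with $r$ orbits. So the cokernel is $\Z^{r-1}$.

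Write $\phi^*\lambda=\lambda+du$, where $\phi=\mathrm{id}$ and $u=0$ on an open neighbourhood $U$ of $S\setminus\operatorname{int}P_0$. Let $S_\phi$ be the mapping torus, with angular coordinate $\theta$, and give $(0,\infty)\times S_\phi$ the form $\omega_S+ds\wedge d\theta$. The coordinate $w=\sqrt{2s}\,e^{i\theta}$ identifies an open subset with $U\times(\C\setminus0)$, and we fill in $U\times\{0\}$. Away from $D\times\C$ the symplectic form has the primitive $\lambda+d(\eta(\theta)u)+s\,d\theta$, where $\eta$ is a cut-off function increasing from $0$ to $1$.

For large $s_0$, consider the union of the mapping torus of $P_0$ at level $s_0$ with $\partial P_0\times\{s\le s_0\}$. After rounding its corner it is transverse to the Liouville vector field, and the induced contact form is the usual one on the open book. Let $X$ be the region between this hypersurface and the level $s=s_0+2$, the latter excluded, and put $X_\infty=\{s\ge s_0+1\}$ and $\pi=w$. Properties (C1) and (C2) hold by construction, and $X\setminus\hD$ is a collar of $Y_\beta$. For (C3), take the product complex structure near $\hD$. Extend it over $X_\infty$ as the sum of a fibrewise compatible structure and the horizontal lift of $i$, and then over the rest of $X$.
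\end{proof}

\subsection{Holomorphic spheres}

From now on $Y$ is any contact manifold with a cap $X$, and $W$ is an aspherical filling of $Y$. After rescaling $W$ and attaching a piece of symplectisation we can form the symplectic manifold $M=W\cup_YX$. By (C4), $M\setminus\hD$ is homotopy equivalent to $W$. It follows that $\pi_1(M)=\pi_1(W)$ and $\chi(M)=\chi(W)+4$.

Let $h,d_1,d_2\in H^2(M)$ be dual to $\hD_0,\hD_1,\hD_2$. The \emph{type} of $A\in H_2(M)$ is the triple $(d_1(A),d_2(A),h(A))$, and $A$ is \emph{vertical} if $h(A)=0$. Since $H_3(M,M\setminus\hD)\cong H^1(D)=0$, we have an exact sequence
\begin{equation}\label{gysin}
0\longrightarrow H_2(W)\longrightarrow H_2(M)\xrightarrow{\ \text{type}\ }\Z^3 .
\end{equation}

A compatible almost complex structure $J$ on $M$ is \emph{admissible} if it makes $\pi$ holomorphic, and \emph{adapted} if it also preserves the $\hD_i$. For admissible $J$, a closed connected $J$-curve which meets $\{|\pi|>\rho\}$ lies in a fibre, by the maximum principle. Hence the curves which meet a given compact set stay in a compact set, and Gromov compactness applies to them. The usual transversality theorems \cite[Chapters 3 and 6]{MS} also hold for admissible structures. Indeed, for a sphere in a fibre one perturbs $J$ along the fibres, and the operator in the normal direction is the surjective operator $\bar\partial$ on the trivial line bundle. Within adapted structures the same theorems hold for simple spheres not contained in $\hD$.

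\begin{lemma}\label{types}
If $J$ is adapted, the type $(k_1,k_2,l)$ of a nonconstant stable $J$-map of genus zero is nonzero and satisfies $l\ge0$, $k_1\ge-ml$ and $k_2\ge0$.
\end{lemma}

\begin{proof}
The type of a nonconstant sphere in $\hD_0$, $\hD_1$ or $\hD_2$ is a positive multiple of $(1,1,0)$, $(-m,0,1)$ or $(0,0,1)$ respectively. Any other nonconstant sphere meets $\hD$, because $W$ is aspherical, and all its intersections are positive. Now add up over the components.
\end{proof}

In particular, spheres of type $(1,0,0)$ or $(0,1,0)$ are simple and cannot break.

For $C\in H_2(S)$ with $c_1(C)\in\{1,2\}$, let $n(C)$ be the Gromov--Witten invariant of $S$ which counts spheres in the class $C$ through $c_1(C)-1$ points.

\begin{lemma}\label{surface}
The classes of type $(1,0,0)$ with $n(C)\ne0$ are the $A_i$, and the only one of type $(1,1,0)$ is $f$. Those with $h(C)=1$ are
$$C_I=[D_2]+\lfloor |I|/2\rfloor f-\sum_{i\in I}A_i,\qquad I\subset\{1,\dots,m\},$$
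where $c_1(C_I)$ is $2$ for $|I|$ even and $1$ for $|I|$ odd. In all these cases $n(C)=1$.
\end{lemma}

\begin{proof}
Write $C=l[D_2]+kf-\sum n_iA_i$. The classes in question are primitive, so $n(C)\ne0$ implies the adjunction inequality $C^2-c_1(C)\ge-2$. In the three cases it reads $\sum n_i^2\le1$, $\sum n_i^2\le0$ and $\sum n_i(n_i-1)\le0$, which gives the list.

The values $n(A_i)=n(f)=1$ are standard. For $C_I$, move the blown-up points into general position. The only curve to be counted is then the graph of the rational function $x(z)$ of degree $k$ with $2k+1$ prescribed values. It is embedded with self-intersection $0$ or $-1$, and therefore regular.
\end{proof}

The next proof is the degree argument of \cite{McD91}, in the version allowing nodal curves which appears in \cite[Section 4]{GN}.

\begin{lemma}\label{pi1}
The filling $W$ is simply connected and Liouville. The area of a class in $H_2(M)$ depends only on its type.
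\end{lemma}

\begin{proof}
Let $J$ be generic and adapted. Let $\mathcal F$ be the space of $J$-spheres in the class $f$ which carry one marked point and are not contained in $\hD_0$. It is an oriented six-manifold. By Lemma~\ref{types}, a reducible curve in this class consists of two simple spheres, of types $(1,0,0)$ and $(0,1,0)$. The union $Z$ of $\hD_0$ and the images of these curves is closed, and it is covered by images of manifolds of dimension at most four \cite[Theorem 6.2.6]{MS}. Over the connected set $M\setminus Z$ the evaluation map $\mathcal F\to M$ is proper. Its degree can be computed in a fibre of $\pi$, and equals one by Lemma~\ref{surface}.

The space $\mathcal F$ is a sphere bundle with a section which maps to the simply connected hypersurface $\hD_1$. So the evaluation map lifts to the universal cover of $M$. The lift is proper over the preimage of $M\setminus Z$, which is connected, and so it has a degree $\delta$. Summing over the lifts of a regular value gives $\sum_{\pi_1(M)}\delta=1$. Hence $\pi_1(M)$ is trivial.

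Now $W$ is simply connected and aspherical, so its symplectic form is exact. As $H^1(Y)=0$, it is a Liouville filling. The last statement follows from \eqref{gysin}.
\end{proof}

\subsection{The quantum product}

Symplectic six-manifolds are semipositive. The construction of the quantum product and the proof of its associativity in \cite[Chapters 6, 7, 10 and 11]{MS} therefore apply to $M$, with admissible almost complex structures. Compactness is no obstacle, because a product of cohomology classes is evaluated on a compact cycle and only curves meeting that cycle are counted. See \cite{Lanzat,RZ} for other noncompact settings of this kind. The invariants are signed counts defined by pseudocycles, so we may use coefficients in $\Z$ or in any field $\K$, compatibly.

For each $A\in H_2(M)$ we obtain a graded commutative operation $*_A$ of degree $-2c_1(A)$ on $H^*(M;\K)$. We use the following properties.
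\begin{enumerate}
\item[(Q1)] The product $a*b=\sum_Aq^A\,a*_Ab$ is associative with unit $1$, and $*_0$ is the cup product. Only finitely many classes of each type contribute.
\item[(Q2)] Let $J$ be adapted. If there is no stable $J$-map in the class $A$, then $*_A=0$. If no such map meets $\hD_0$, then $h*_Ab=0$ for all $b$.
\item[(Q3)] The restriction of $a*_Ab$ to $S$ is the sum of the products $a|_S*_Cb|_S$ over the classes $C\in H_2(S)$ which map to $A$.
\item[(Q4)] If $A$ is primitive or $c_1(A)>0$, the two-point invariants define an operator $T_A$ such that $a*_Ab=a(A)\,T_Ab$ for $a\in H^2(M;\K)$.
\end{enumerate}
The finiteness in (Q1) follows from Lemma~\ref{pi1} and Gromov compactness. Property (Q3) holds because a curve through a cycle in a fibre lies in that fibre, and (Q4) is the divisor axiom.

\section{Proof of the main theorem}

\subsection{The halves of the conics}

Let $\star$ be the part of $*$ which involves only vertical classes. It is associative by Lemma~\ref{types}. Moreover
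\begin{equation}\label{hstar}
h\star b=h\cup b .
\end{equation}
Indeed, nonzero vertical classes with $c_1>0$ contribute nothing by (Q4). The others contribute nothing by (Q2), because a vertical stable map which meets $\hD_0$ lies inside it, and so has $c_1>0$.

Each $\hD_i$ is homotopy equivalent to a two-sphere. So the cup product of $h$, $d_1$ or $d_2$ with a class of positive degree is a multiple of the nonzero class $hd_1=hd_2$, and $ha=a(f)\,hd_1$ for $a\in H^2(M;\K)$. In particular $h^2=0$. Regarding $h$ as an operator on $H^*(M;\K)$, we define
$$V=\ker h/\im h .$$
The image of $h$ has basis $h,hd_1$, and $1,d_1$ span a complement of its kernel. Thus $V^0=V^6=0$ and $\chi(V)=\chi(W)$.

By \eqref{hstar} and associativity, each operator $a*_A$ with $A$ vertical commutes with $h$. It therefore acts on $V$, and it acts as zero if $a\in\im h$. Cup product with $d_1$ or $d_2$ is zero on $V$ as well.

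Let $\Lambda=\K[H_2(M)]$. For $a\in H^2(M;\K)$, let $\partial_a$ be the derivation of $\Lambda$ given by $\partial_aq^A=a(A)q^A$. We define two operators on $V\otimes\Lambda$ by
$$T_1=\sum_{A\text{ of type }(1,0,0)}q^AT_A,\qquad T_2=\sum_{A\text{ of type }(0,1,0)}q^AT_A .$$
By (Q4), the parts of the operator $a\star$ of these two types are $\partial_aT_1$ and $\partial_aT_2$.

\begin{lemma}\label{invertible}
For every field $\K$ the operator $T_1$ is invertible on $V\otimes\Lambda$. For every $a\in H^2(M;\K)$, cup product with $a$ is zero on $V$, and $\partial_aT_1$ commutes with $T_1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{types} and (Q2), only classes with $d_1,d_2\ge0$ occur in $\star$, and the only one of type $(0,0,0)$ is zero. Let $\alpha\in V$.

The product $d_1\star d_2$ has no terms of type $(0,0,0)$, $(1,0,0)$ or $(0,1,0)$. By (Q3) and Lemma~\ref{surface}, its part of type $(1,1,0)$ is $q^f+\zeta$, where $\zeta$ is a sum of classes of positive degree. The part of type $(1,1,0)$ of the identity $d_1\star(d_2\star\alpha)=(d_1\star d_2)\star\alpha$ is therefore
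\begin{equation}\label{conic}
T_1T_2\,\alpha=(q^f+\zeta)\cup\alpha .
\end{equation}
As $\zeta$ is nilpotent, $\det T_1$ is a unit of $\Lambda$.

Next let $A$ have type $(1,0,0)$. Since $a\cup d_1\in\im h$, the coefficient of $q^A$ in $a\star(d_1\star\alpha)=(a\star d_1)\star\alpha$ gives
$$a\cup T_A\alpha=a(A)\,(T_Ad_1)\cup\alpha .$$
For $a=d_1$ the left side vanishes, so $(T_Ad_1)\cup\alpha=0$. Hence $a\cup T_1\alpha=0$ for all $a$, and the second claim follows because $T_1$ is onto.

The last claim is now the part of type $(2,0,0)$ of $a\star(d_1\star\alpha)=d_1\star(a\star\alpha)$.
\end{proof}

\begin{lemma}\label{chern}
We have $c_1(M)=d_1+d_2+2h$. Consequently $T_1$ and $T_2$ preserve the degree, and $T_1T_2=q^f$.
\end{lemma}

\begin{proof}
As $H^2(M;\Z)$ is torsion free, we may take $\K=\Q$. The class $\kappa=c_1(M)-d_1-d_2-2h$ vanishes on $S$, so it defines an element of $V^2$. If $A$ has type $(1,0,0)$, then $T_A$ has degree $-2\kappa(A)$, and
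$$T_A\kappa=d_1*_A\kappa=\kappa(A)\,T_Ad_1 .$$
This is zero in $V$ unless $\kappa(A)=-1$. So $\gamma=T_1\kappa$ lies in $V^4\otimes\Lambda$, and $(\partial_\kappa T_1)\kappa=-\gamma$. Since $T_1$ and $\partial_\kappa T_1$ commute,
$$0=(T_1+\partial_\kappa T_1)\gamma=\sum_A\bigl(1+\kappa(A)\bigr)q^AT_A\gamma .$$
Only terms with $\kappa(A)=0$ or $\kappa(A)=1$ occur in $T_1\gamma$, and the two kinds have different degrees. Hence $T_1\gamma=0$, and $\kappa=0$ in $V$ by invertibility. Thus $\kappa$ is a multiple of $h$ which vanishes on $S$, so it is zero. It follows that $\zeta=0$ in \eqref{conic} for degree reasons.
\end{proof}

For $A$ of type $(1,0,0)$ put $E_A=T_Ad_1\in H^2(M;\Z)$. This is the class dual to the locus swept out by the spheres in the class $A$. By (Q4), (Q3) and Lemma~\ref{surface},
\begin{equation}\label{EA}
T_Aa=a(A)\,E_A\quad\text{for }a\in H^2(M;\K),\qquad E_A|_S=\sum_{A_i\mapsto A}A_i ,
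\end{equation}
where we use Poincar\'e duality on $S$.

\begin{lemma}\label{free}
For every field $\K$, the classes $h$, $d_1$ and $E_A$ span $H^2(M;\K)$. The group $H_2(M)$ is torsion free.
\end{lemma}

\begin{proof}
The first statement follows from \eqref{EA} and the surjectivity of $T_1$ on $V^2\otimes\Lambda$. It implies that every homomorphism $H_2(M)\to\F_p$ lifts to $\Z$, which gives the second.
\end{proof}

\subsection{The eigenvalues}

Now let $\K=\C$, so that $\Lambda$ is a ring of Laurent polynomials. A character $\psi\colon H_2(M)\to\C^*$ specialises $T_1$ to an operator $T_1(\psi)$ on $V$.

\begin{prop}\label{eigen}
Every eigenvalue of $T_1(\psi)$ is one of $-\psi(A_1),\dots,-\psi(A_m)$.
\end{prop}

\begin{proof}
Consider
$$\Theta=\sum_{h(C)=1}q^C\,h*_Ch=\Theta^0+\Theta^2+\Theta^4,\qquad \Theta^j\in H^j(M;\C)\otimes\Lambda .$$
Only classes with $c_1(C)\le2$ contribute, so the sum is finite by Lemmas \ref{types} and~\ref{chern}. Let $\alpha\in\ker h$, and take the terms with $h(C)=1$ in $(h*h)*\alpha=h*(h*\alpha)$. By \eqref{hstar} the left side gives $\Theta\star\alpha$, and the right side gives an element of $\im h$. So $\Theta\star$ is zero on $V\otimes\Lambda$.

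We first dispose of $\Theta^4$. The component of $\Theta\star(d_1-d_2)$ in $V^4\otimes\Lambda$ is $(T_1-T_2)\Theta^4$. The determinant of $T_1-T_2$ is nonzero, because its part of highest $d_1$-degree is $\det T_1$. Hence $\Theta^4$ has coefficients in $\im h$, and it acts as zero on $V$.

The degree-preserving part of $\Theta\star$ now gives
\begin{equation}\label{relation}
\Theta^0+\partial_{\Theta^2}(T_1+T_2)=0,
\end{equation}
where $\partial_a$ is extended $\Lambda$-linearly in $a$. Write $\Theta^2=\epsilon\,d_1+a$ with $\epsilon\in\Lambda$ and $a(f)=0$. By (Q3) and Lemma~\ref{surface},
$$\Theta^0=\sum_{|I|\text{ even}}q^{C_I},\qquad \epsilon=\sum_{|I|\text{ odd}}q^{C_I}.$$
Applying $\partial_a$ to $T_1T_2=q^f$ gives $\partial_aT_2=-T_1^{-1}(\partial_aT_1)T_2$. Since $\partial_aT_1$ commutes with $T_1$, equation \eqref{relation} becomes
\begin{equation}\label{factor}
\Theta^0+\epsilon\,T_1=-T_1^{-1}(\partial_aT_1)\,(T_1-T_2).
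\end{equation}
All entries here lie in $\Lambda$, so the identity can be evaluated at any character.

Let $T_1(\psi)v=\lambda v$ with $v\ne0$; then $\lambda\ne0$. Replacing $\psi(A)$ by $t^{d_1(A)-d_2(A)}\psi(A)$ multiplies $T_1(\psi)$, $\lambda$ and each $\psi(A_i)$ by $t$, and leaves $\psi(f)$ unchanged. We may therefore assume that $\lambda^2=\psi(f)$. Then $T_2(\psi)v=\lambda v$ as well, and the right side of \eqref{factor} kills $v$. We conclude that
\[
0=\psi(\Theta^0)+\psi(\epsilon)\lambda=\psi([D_2])\prod_{i=1}^m\Bigl(1+\frac{\lambda}{\psi(A_i)}\Bigr).\qedhere
\]
\end{proof}

Let $\cR\subset H_2(M)$ be the set of images of $A_1,\dots,A_m$. Different $A_i$ may have the same image.

\begin{cor}\label{H2}
The map $H_2(S)\to H_2(M)$ is onto. The group $H_2(W)$ is free of rank $|\cR|-1$, and $H_2(Y)\to H_2(W)$ is onto.
\end{cor}

\begin{proof}
By Proposition~\ref{eigen}, the operator $\prod_{A\in\cR}(T_1+q^A)$ is nilpotent at every character, and so it is nilpotent. The trace of $T_1$ on $V^2\otimes\Lambda$ is therefore $-\sum_{A\in\cR}\mu_Aq^A$, where the multiplicities $\mu_A$ add up to $\dim V^2$. By \eqref{EA} this trace is also $\sum_AE_A(A)\,q^A$, and $E_A(A)=-1$ for $A\in\cR$. So all $\mu_A$ equal one, and $b_2(M)=|\cR|+2$.

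The restrictions to $S$ of $h$, $d_1$ and the $E_A$ with $A\in\cR$ are linearly independent over every field. Hence $H^2(M;\Z)\to H^2(S;\Z)$ is injective, and \eqref{EA} shows that $E_A=0$ for $A\notin\cR$. By Lemma~\ref{free}, the map $H^2(M;\F_p)\to H^2(S;\F_p)$ is then injective for every prime $p$. This proves the first claim.

It follows that $f$, $[D_2]$ and the elements of $\cR$ form a basis of $H_2(M)$. By \eqref{gysin}, the group $H_2(W)$ is spanned by the images of the differences $A_i-A_j$, and has rank $|\cR|-1$. These classes are represented in $S\setminus D\subset X\setminus\hD$, so they come from $Y$ by (C4).
\end{proof}

\subsection{The Euler characteristic}\label{sec:euler}

Fix $\rho'$ slightly larger than $\rho$, and let $M_c$ be the compact manifold obtained from $M$ by removing $\{|\pi|>\rho'\}$. Choose an adapted $J$ which agrees with the structure in (C3) on $X_\infty$ and along $\hD$, and which is generic elsewhere.

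The curves of type $(1,0,0)$ in a fibre of $\pi$, of any genus, are exactly $m$ disjoint embedded spheres. This follows from Lemmas \ref{types} and~\ref{surface}, the adjunction formula and positivity of intersections. These spheres have self-intersection $-1$ in the fibre, so they are regular.

It follows that the $J$-spheres of type $(1,0,0)$ in $M_c$ form a compact oriented surface $\cA$, whose boundary consists of the spheres in $\partial M_c$. Let $\cU\to\cA$ be the universal sphere bundle and $\ev\colon\cU\to M_c$ the evaluation map. Every sphere meets $\hD_1$ once and transversely. This gives a section of $\cU$, which $\ev$ maps to the contractible set $\hD_1\setminus\hD_0$.

Critical points of spheres occur in real codimension four \cite{OZ}, so all spheres in $\cA$ are immersed. For generic $J$ the map $(\ev_1,\ev_2)\colon\cU\times_\cA\cU\to M_c\times M_c$ is transverse to the diagonal wherever the two marked points are distinct \cite[Section 3.4]{MS}. The spheres of $\cA$ therefore have finitely many double points in all, and each carries a sign.

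The next lemma is a simple instance of the mechanism behind the genus one topological recursion relation of Dijkgraaf and Witten.

\begin{lemma}\label{nodes}
The signed number of these double points is zero.
\end{lemma}

\begin{proof}
Let $\cG$ be the space of $J$-curves of type $(1,0,0)$ with smooth domain of genus one. These curves are simple, stay in a compact set, and do not lie in $X_\infty$. So $\cG$ is an oriented surface.

Since $M\setminus\hD$ is exact, the proof of Lemma~\ref{types} applies to curves of any genus. A Gromov limit of curves in $\cG$ thus has a single nonconstant component. If its domain is singular, it is either a sphere of $\cA$ with the two branches of a double point identified, or a sphere of $\cA$ with a constant curve of genus one attached at a point. In the second case the sphere must have a critical point there, by Zinger's compactness theorem \cite[Theorem 1.2]{Zinger}. This has been excluded.

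The nodal curves of the first kind are regular, by the transversality above. The gluing theorem (\cite[Section 6]{RT} or \cite[Appendix B]{Pardon}) shows that adding all of them to $\cG$ gives a closed oriented topological surface $\overline\cG$. The gluing parameter is a local coordinate at each added point, and it is compatible with the orientation according to the sign of the double point. It is also a local coordinate at the point $j=\infty$ of the moduli space of elliptic curves. So the number we want is the degree of the $j$-invariant $j\colon\overline\cG\to\PP^1$.

Trivialise the normal bundle of $\hD_1\setminus\hD_0$. Every curve of $\overline\cG$ meets this hypersurface transversely at one smooth point, and so acquires a nonzero tangent vector there. The Weierstrass invariants of the curve with this vector define a continuous map $(g_2,g_3)\colon\overline\cG\to\C^2\setminus0$, and $j$ factors through it. As $H_2(\C^2\setminus0)=0$, the degree of $j$ is zero.
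\end{proof}

Let $\nu$ be the quotient of $\ev^*TM$ by the vertical tangent bundle of $\cU$. It is a complex vector bundle of rank two. Let $v$ be a vector field on $M_c$ which points inwards along the boundary. It induces a section of $\nu$ without zeros on $\partial\cU$, and we write $\eu(\nu,v)$ for the relative Euler number.

\begin{lemma}\label{lefschetz}
We have $\chi(W)=-\eu(\nu,v)$.
\end{lemma}

\begin{proof}
The sum of the $T_A$ over all classes of type $(1,0,0)$ is the operator $T=(\ev_2)_!\ev_1^*$ on $H^*(M_c;\C)$. It commutes with $h$, and we have $T1=0$ and $h\cup Td_1=0$. So $T$ vanishes on $\im h$ and on $H^*(M_c;\C)/\ker h$. On $V$ all its eigenvalues are $-1$, by Proposition~\ref{eigen} for the trivial character. The alternating trace of $T$ is therefore $-\chi(V)=-\chi(W)$.

Let $\varphi_t$ be the flow of $v$, with $t>0$ small. By the Lefschetz coincidence theorem for manifolds with boundary \cite{Nakaoka}, the alternating trace is the signed number of points of $\cU\times_\cA\cU$ at which $\varphi_t\circ\ev_1=\ev_2$. Each double point contributes twice its sign, and these contributions add up to zero by Lemma~\ref{nodes}. The remaining points lie near the diagonal copy of $\cU$. Because the spheres are immersed, $\ev_1$ and $\ev_2$ coincide cleanly along this copy, with excess bundle $\nu$. Its contribution is therefore $\eu(\nu,v)$.
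\end{proof}

\begin{prop}\label{euler}
Any two aspherical fillings of $Y$ have the same Euler characteristic.
\end{prop}

\begin{proof}
Let $W'$ be a second filling. We use the same cap for it, and mark the corresponding objects with a prime. Glue $M_c$ to $-M_c'$ along the common boundary to obtain a closed oriented manifold $\widetilde M$. The bundles $TM$ and $TM'$ glue, by the identity, to a complex vector bundle $\tau$ on $\widetilde M$. In the same way we obtain a sphere bundle $\widetilde\cU$ over a closed surface, a map $\ev\colon\widetilde\cU\to\widetilde M$, a bundle $\widetilde\nu$, and cooriented submanifolds $\widetilde D_i\cong D_i\times S^2$. By Lemma~\ref{lefschetz},
$$\chi(W')-\chi(W)=\langle c_2(\widetilde\nu),[\widetilde\cU]\rangle .$$
Both $\tau|_{\widetilde D_i}$ and the normal bundle of $\widetilde D_i$ are pulled back by the folding map $\widetilde D_i\to\hD_i$.

It follows that $\ev^*\tau$ and the vertical tangent bundle of $\widetilde\cU$ are trivial along the section. On each component of $\widetilde\cU$ the section therefore has square zero, and the first Chern classes of the two bundles are multiples of its dual class. The Whitney formula then gives $c_2(\widetilde\nu)=\ev^*c_2(\tau)$.

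We claim that $\ev_*[\widetilde\cU]=[\widetilde D_2]-[\widetilde D_1]$ in $H_4(\widetilde M;\Q)$. The dual of the difference of the two sides vanishes on $S$. By Corollary~\ref{H2} it vanishes on $M_c$ and on $M_c'$. In the Mayer--Vietoris sequence it therefore comes from $H^1(\partial M_c;\Q)\cong\Q$, which means that the difference is a multiple of $[S]$. Now the sphere $\widetilde D_0\cap\widetilde D_1$ meets $S$ once. It is disjoint from $\ev(\widetilde\cU)$ and from $\widetilde D_2$, and the normal bundle of $\widetilde D_1$ is trivial along it. So the multiple is zero.

Finally, $c_2(\tau)$ vanishes on $\widetilde D_1$ and $\widetilde D_2$, because $H^4(\hD_i)=0$.
\end{proof}

\subsection{The diffeomorphism type}

\begin{lemma}\label{diffeo}
If $H_2(Y)\cong\Z^{r-1}$, then $b=b_2(W)$ is at most $r-1$, and $W$ is diffeomorphic to $W(b,r-1-b,g)$ for some $g$.
\end{lemma}

\begin{proof}
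Lemma~\ref{pi1} and Corollary~\ref{H2} give $H_j(W,Y)=0$ for $j\le2$. By duality, $H_3(W)$ is free and $H_j(W)=0$ for $j>3$. The group $H_2(W)$ is free too, and $W$ and $Y$ are simply connected. By Smale's theorem on minimal handle decompositions \cite{Smale}, $W$ is built from a ball by attaching $b$ handles of index two and some handles of index three.

The attaching spheres of the $3$-handles have zero intersection number with the belt spheres of the $2$-handles. The complement of the belt spheres in the intermediate level is diffeomorphic to the complement of $b$ circles in $S^5$, so it is simply connected. The Whitney trick therefore makes the two families of spheres disjoint. All handles are now attached to $S^5$. The complement of the attaching $2$-spheres is simply connected, so the attaching circles can be moved to an unlink in a small ball. As $W$ is spin by Lemma~\ref{chern}, it is the boundary connected sum of $b$ copies of $S^2\times D^4$ and a ball with $3$-handles, which we call $W_3$.

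By Wall's classification of handlebodies \cite{Wall} and the vanishing of $\pi_2(SO(3))$, the manifold $W_3$ is determined by its skew-symmetric intersection form. The cokernel of this form is $H_2(\partial W_3)$, and $H_2(\partial W_3)\oplus\Z^b\cong H_2(Y)$. So the form is the sum of the zero form of rank $r-1-b$ and hyperbolic planes, and $W_3\cong W(0,r-1-b,g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas \ref{cap}, \ref{pi1} and~\ref{diffeo}, it remains to compute $g$. Choose a positive braid $\gamma$, of length $n$, such that $\beta\gamma$ is positive; a high power of the full twist will do. Composing the monodromy with a positive Dehn twist corresponds to attaching a Weinstein $3$-handle \cite{vK}. So $W$ extends to a Liouville filling of $Y_{\beta\gamma}$ with Euler characteristic $\chi(W)-n$. A positive word for $\beta\gamma$ gives a Lefschetz filling with Euler characteristic $\chi(P)-(e+n)=m-e-n$. By Proposition~\ref{euler}, $\chi(W)=m-e$. Since $W(b,r-1-b,g)$ has Euler characteristic $2-r+2b-2g$, the theorem follows.
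\end{proof}

\section{Contact manifolds with exactly $k$ fillings}

Suppose that $\beta\in B_m$ is written as a product of conjugates of the standard generators $\sigma_i$. The corresponding Stein filling is obtained from the product of the page with a disc by attaching one $3$-handle for each factor. If a factor induces the transposition $(i\,j)$, its handle kills the class $A_i-A_j$. So the second Betti number of the filling is one less than the number of orbits of the group generated by these transpositions.

Braids with factorisations having different numbers of orbits were found in \cite{AKS,Auroux}. The following example is easy to verify by hand.

\begin{lemma}\label{braid}
Suppose that $sts=tst$, and put $u=st^2$ and $v=s^2t$. Then
$$s\cdot s\cdot(usu^{-1})\cdot(usu^{-1})=s\cdot(vtv^{-1})\cdot(vsv^{-1})\cdot t .$$
\end{lemma}

\begin{proof}
The element $u^2=v^2=(st)^3$ commutes with $s$ and $t$. Multiplied by it, the two sides become $s^2us^2u$ and $svtsvt$. Both words spell $s^3t^2s^3t^2$.
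\end{proof}

\begin{proof}[Proof of Theorem~\ref{exactly}]
Let $m=k+1$ and $s=\sigma_1$. For $3\le j\le m$ put
$$t_j=(\sigma_{j-1}\cdots\sigma_3)\,\sigma_2\,(\sigma_{j-1}\cdots\sigma_3)^{-1}.$$
Then $st_js=t_jst_j$, and $t_j$ induces the transposition $(2\,j)$. Let $\gamma_j$ be the braid of Lemma~\ref{braid} for the pair $s,t_j$. In its first factorisation all four factors induce $(1\,2)$, so $\gamma_j$ is a pure braid. The factors of the second one generate all permutations of $\{1,2,j\}$.

For $n\ge0$ let $\beta=s^{2n+1}\gamma_3\cdots\gamma_m$. Its closure has $k$ components, so by Theorem~\ref{main} every aspherical filling of $Y_\beta$ is diffeomorphic to one of
$$W(b,\;k-1-b,\;n+k-1+b),\qquad 0\le b\le k-1 .$$
Use the first factorisation for $b$ of the $k-1$ braids $\gamma_j$, and the second for the others. The resulting transpositions have $b+1$ orbits, so we obtain a Stein filling with second Betti number $b$. Hence all $k$ manifolds occur. Their boundary is $\#^{k-1}(S^2\times S^3)$. Different values of $n$ give fillings with different Euler characteristics, and therefore contact structures which are not contactomorphic.
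\end{proof}

\section{Links of singularities of type $cA$}

Let $Y$ be the link of $\{xy=F(z,w)\}$ with its canonical contact structure. It is simply connected. Let $r$ be the number of branches of $F$ and $g(F)$ the genus of its Milnor fibre. Up to sign, the Milnor fibres of $F$ and of $xy-F$ have the same intersection form. Its cokernel is $H_2(Y)$, which is therefore isomorphic to $\Z^{r-1}$.

After a linear change of $(z,w)$, and after absorbing a unit into $x$, we may assume that $F$ is a Weierstrass polynomial of degree $m$ in $z$. We choose the disc $\Delta$ so small that $F(\cdot,w)$ has simple roots for all nonzero $w\in\Delta$. Let $\Gamma\subset\C\times\Delta$ be the zero set of $F$.

\begin{lemma}\label{capcA}
The link $Y$ has a cap which is a K\"ahler manifold, with $\pi=w$.
\end{lemma}

\begin{proof}
Let $Q=\{xy=F\}\subset\C^3\times\Delta$, and let $\overline Q$ be its closure in $\PP(\cO\oplus\cO\oplus\cO(m))\times\Delta$. The only singular point of $\overline Q$ is the origin, and $\overline Q\setminus Q=D\times\Delta$. We use the K\"ahler form with potential $\varrho'=\varrho+\log(1+|w|^2)$. The function $e^{\varrho'}-1$ is a sum of squared moduli of functions which embed the germ of $Q$. Its small level sets are therefore contactomorphic to $Y$ \cite{CNP}. For small $\delta>0$ the manifold $X=\overline Q\setminus\{\varrho'<\delta\}$ satisfies (C1)--(C3).

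The space $Q$ retracts onto its subset $\{|x|=|y|\}$, which is $\C\times\Delta\times S^1$ with the circles over $\Gamma$ collapsed. As $\Gamma$ is contractible, so is $Q$. The piece that we removed is a cone over $Y$. By excision and van Kampen's theorem, $X\setminus\hD$ is simply connected and the inclusion of $Y$ is a homology equivalence. This gives (C4).
\end{proof}

In the next lemma we compare the classes of halves of conics by using the homology of the sphere bundles they form. An argument of this kind appears in \cite[Section 3.2]{GN}.

\begin{lemma}\label{b2}
Every aspherical filling $W$ of $Y$ has $b_2(W)=0$.
\end{lemma}

\begin{proof}
By Corollary~\ref{H2} we have to show that $\cR$ has only one element. Suppose that $A,A'\in\cR$ are distinct. We use the notation of Section~\ref{sec:euler}, with $J$ equal to the complex structure of $\overline Q$ on $X_\infty$. Let $\cU_A\to\cA_A$ be the part of $\cU\to\cA$ formed by the spheres in the class $A$, and likewise for $A'$.

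The spheres in the fibre over $w$ are the lines $\{x=0,\ z=z_i(w)\}$, where the $z_i(w)$ are the roots of $F(\cdot,w)$. They meet $\hD_1\setminus\hD_0=\C\times\Delta$ in the points of $\Gamma$. So the section of $\cU_A$ gives a $2$-chain in $\C\times\Delta$ with the same boundary as a nonempty union $\Gamma_A$ of branches of $\Gamma\cap M_c$. The curves $\Gamma_A$ and $\Gamma_{A'}$ have no branch in common. The intersection number $n$ of the two chains depends only on their boundaries, and hence $n=\Gamma_A\cdot\Gamma_{A'}>0$.

The relative $4$-cycles $\ev(\cU_A)$ and $\ev(\cU_{A'})$ in $M_c$ have disjoint boundaries. So they have an intersection product in $H_2(M_c)$, which is symmetric in $A$ and $A'$. It equals $\ev_*c$, where $c\in H_2(\cU_A)$ is the transverse preimage of the second cycle. The group $H_2(\cU_A)$ is generated by the fibres and by the closed components of the section. The latter have square zero and map to a contractible set. It follows that $\ev_*c$ is $A$ times the intersection number of $c$ with the section, and this number is $n$.

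By symmetry the intersection product is also $nA'$. Thus $n(A-A')=0$, which contradicts Lemma~\ref{free}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cA}]
By Lemmas \ref{capcA}, \ref{b2} and~\ref{diffeo}, every aspherical filling of $Y$ is diffeomorphic to $W(0,r-1,g)$ for some $g$. By Proposition~\ref{euler} the number $g$ is the same for all of them. The Milnor fibre is one of these fillings, and its Milnor number shows that $g=g(F)$.
\end{proof}

\begin{cor}\label{cobordism}
If there is an exact symplectic cobordism whose concave end is the link of $\{xy=F_-\}$ and whose convex end is the link of $\{xy=F_+\}$, then $g(F_-)\le g(F_+)$.
\end{cor}

\begin{proof}
Glue the Milnor fibre of $xy-F_-$ to the concave end. By Theorem~\ref{cA} the resulting filling has an intersection form of rank $2g(F_+)$. It contains a domain whose intersection form has rank $2g(F_-)$.
\end{proof}

For $F=z^2+w^{2l}$ the link is the Brieskorn manifold $\Sigma(2l,2,2,2)$, and $g(F)=l-1$. An exact cobordism from $\Sigma(2l,2,2,2)$ to $\Sigma(2l',2,2,2)$ is known to exist when $l\le l'$, and the corollary shows that there is none otherwise. This answers a question of Kwon and van Koert \cite{KvK}; the case $l'=1$ was settled in \cite{KO}.

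\end{document}
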